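\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,slashed,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\rd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\snabla}{\slashed{\nabla}}
\newcommand{\sDelta}{\slashed{\Delta}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Cb}{\underline{C}}
\newcommand{\Eb}{\underline{E}}
\newcommand{\Jb}{\underline{J}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{The $r^p$ method in M\"obius coordinates: a short proof of decay for\\
wave equations with scale-critical potentials and first-order terms}
\author{Claude}
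\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van de Moortel \cite{VdM} proved almost sharp decay for wave equations with small, time-dependent, scale-critical potentials and first-order terms, conditionally on energy boundedness and integrated local decay. We give a short proof of this theorem. It rests on a single divergence inequality, written in null coordinates that send an arbitrary ingoing cone to infinity. In these coordinates the interior rate $u^{-2+}$ and the radiation field rate $u^{-1+}$ are the same estimate. The equation is never commuted with the time derivative, and the additional hypotheses imposed in \cite{VdM} for the interior rate turn out to be unnecessary.
\end{abstract}

\section{Introduction}

The $r^p$ method of Dafermos and Rodnianski \cite{DR} derives decay rates for waves from two inputs: boundedness of the energy and integrated local decay. In \cite{VdM} it was extended to the equations
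\begin{equation}\label{wave}
\begin{split}
&\Box_g\phi=r^{-2}\big(P_0\,\phi+P_1\,\rd_u\phi+P_2\,r\rd_v\phi\big),\qquad g=-\Omega^2(u,v)\,du\,dv+r^2(u,v)\,d\sigma_{\Sph},\\
&P_0=\ep w_0+W_0,\qquad P_1=\ep w_1+W_1,\qquad P_2=\ep q+Q,
\end{split}
\end{equation}
where $\ep$ is small and the coefficients are functions of $(u,v)$. The purpose of this note is to give a simpler proof of the main theorem of that paper.

Put $\rho=v-u$. We assume that $r$ is comparable to $\rho$ for large $\rho$ and that, uniformly as $\rho\to\infty$,
\begin{gather}
|1+\rd_ur|,\ |1-\rd_vr|,\ |\Omega^2-4|,\ r|\rd_v\Omega^2|\ls r^{-1},\qquad |\rd_v^2r|,\ |\rd_u\rd_vr|\ls r^{-2},\label{H0}\\
|w_i|,\ |q|,\ r|\rd_vw_i|,\ r|\rd_vq|\ls1,\qquad |W_i|,\ |Q|,\ r|\rd_vW_i|,\ r|\rd_vQ|=o(1).\label{H1}
\end{gather}
Data are posed on $\{u=u_0\}\cup\{v=v_0\}$, where $u_0>1$ without loss of generality. Coefficients and solutions are real and smooth. The characteristic problem is understood to be uniquely solvable, with the usual domain of dependence; this is automatic if there is no center $\{r=0\}$.

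For a large constant $R$, the leaves of the $V$-shaped foliation consist of the cones
\[
C_s=\{u=s,\ v\geq s+R\},\qquad \Cb_s=\{v=s+R,\ u\geq s\}.
\]
With $\snabla$ the gradient on the unit sphere, the energy and the local energy are
\begin{align*}
E[\phi](s)&=\int_{C_s}\big(r^2|\rd_v\phi|^2+|\snabla\phi|^2\big)\,dv\,d\omega+\int_{\Cb_s}\big(r^2|\rd_u\phi|^2+|\snabla\phi|^2\big)\,du\,d\omega,\\
A[\phi](s)&=\int_{\Cb_s}\big(|\phi|^2+r^2|\rd_u\phi|^2+r^2|\rd_v\phi|^2+|\snabla\phi|^2\big)\,du\,d\omega .
\end{align*}
We write $\snabla^\beta$ for a product of $|\beta|$ rotation fields.

\begin{thm}\label{main}
Assume \eqref{H0} and \eqref{H1}. There are $\eta_0,c_0>0$ such that the following holds whenever $0<\eta\leq\eta_0$, $|\ep|\leq c_0\eta^2$, and $R$ is large enough in terms of $\eta$ and the coefficients.

Suppose that there is a constant $\Gamma_0$ such that every solution $\varphi$ of \eqref{wave} with $E[\varphi](u_0)<\infty$ and compact support on $C_{u_0}$ obeys the integrated local decay estimate
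\begin{equation}\label{ILED}
\int_s^\infty A[\varphi](s')\,ds'\leq\Gamma_0\,E[\varphi](s)\qquad\text{for all }s\geq u_0 .
\end{equation}
Let $\phi$ be a solution of \eqref{wave} whose energy is bounded, in the sense that
\begin{equation}\label{bdd}
E[\phi](u_2)\leq D\,E[\phi](u_1)\qquad\text{for all }u_0\leq u_1<u_2,
\end{equation}
and whose data satisfy, for all $p<3$,
\begin{equation}\label{data}
\sum_{|\beta|\leq1}\Big(E[\snabla^\beta\phi](u_0)+\int_{C_{u_0}}r^2|\rd_v(r\snabla^\beta\phi)|^2\,dv\,d\omega\Big)+\sum_{k=0}^1\int_{C_{u_0}}r^{p+2k}|\rd_v^{1+k}(r\phi)|^2\,dv\,d\omega<\infty .
\end{equation}
Then
\begin{equation}\label{energy.est}
E[\phi](u)\ls u^{-3+\eta},
\end{equation}
the limit $\psi_{\mathcal I}(u,\omega)=\lim_{v\to\infty}r\phi(u,v,\omega)$ exists, and in the region $v-u\geq R$
\begin{equation}\label{point.est}
r|\phi|(u,v,\omega)\ls\Big(\frac{r}{uv}\Big)^{1-\frac\eta4}.
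\end{equation}
In particular, in this region,
\begin{equation}\label{point.est2}
r|\phi|,\ |\psi_{\mathcal I}|\ls u^{-1+\frac\eta2},\qquad |\phi|\ls u^{-2+\frac\eta2}.
\end{equation}
\end{thm}

One may take $\eta=\sqrt{|\ep|/c_0}$, or any small $\eta>0$ if $\ep=0$. The estimates \eqref{energy.est} and \eqref{point.est2} are then the conclusions of \cite[Theorem~1.1]{VdM}. There, the last one requires three more hypotheses: energy boundedness for $T\phi$, where $T=\rd_u+\rd_v$, integrated local decay for $T\phi$, and decay of the $u$-derivatives of the coefficients. We use none of them. The other hypotheses are compared in Section~\ref{sec.assumptions}.

\subsection{The $r^p$ method and scale-critical potentials}

The multiplier $r^p\rd_v$ bounds $\int_{C_u}r^p|\rd_v(r\phi)|^2$, together with the time integral of the same quantity with $p-1$ in place of $p$. Descending this hierarchy on dyadic time intervals gives $E\ls u^{-p}$. A small inverse-square potential can be absorbed by Hardy's inequality only when $p<2$, whereas \eqref{energy.est} calls for $p$ close to $3$.

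The proof in \cite{VdM} goes through five hierarchies. The first is for $r\phi$ with $p<2$. The second is for $r^2\rd_v(r\phi_{\geq1})$, where $\phi_{\geq1}=\phi-\phi_0$ and $\phi_0$ is the spherical mean. The third is for $r\phi_0$ with $2<p<3$, and is closed by a nonlinear Gr\"onwall argument inside a dyadic induction. The last two, for $r\rd_v(r\phi_0)$ and $T(r\phi_0)$, give faster decay of $T\phi_0$. From this the interior rate is deduced on $\{\rho=R\}$ and then propagated outwards.

\subsection{The strategy of the proof}

The model operator $\rho^2\rd_u\rd_v-\sDelta$ keeps its form when the same M\"obius map is applied to $u$ and $v$. We use the maps
\[
\frac1U=\frac1u-\frac1\tau,\qquad\frac1V=\frac1v-\frac1\tau,
\]
which send the ingoing cone $\{v=\tau\}$ to $\{V=\infty\}$. We prove the radiation field bound $r|\phi|\ls U^{-1+}$, uniformly in $\tau$. Given a point $(u,v)$, we then choose $\tau$ with $\tau-u\approx\rho$. This makes $U\approx uv/\rho$, and \eqref{point.est} follows. The energy decay is the case $\tau\to\infty$.

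We also build the time weights into the multipliers, so that no hierarchy has to be descended. Let $S=V-U$ and let $\delta$ be small. The multiplier $(UV)^{1-\delta}S\,\rd_V$ produces one bad term, where $S\gtrsim U$ (Proposition~\ref{prop.low}). A transport estimate in $U$ with the weight $U^{-\delta}S^{3-\delta}$ controls that term (Proposition~\ref{prop.high}). The sum of the two is a pointwise inequality
\[
\rd_UJ+\rd_V\Jb+\tfrac1{10}\fn\leq0,\qquad J,\ \Jb,\ \fn\geq0,
\]
which we integrate once.

This leaves a boundary term near $\{\rho=R\}$. By finite speed of propagation, \eqref{ILED} bounds the integral of the local energy over a time $K$ by the energy in $\{\rho\leq3K\}$ at the start of that time (Lemma~\ref{lem.local}). On average the local energy is therefore a fraction $O(1/K)$ of the latter, and the boundary term is absorbed when $K$ is large.

\subsection{The assumptions}\label{sec.assumptions}

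We read the statement of \cite[Theorem~1.1]{VdM} in the way it is used in that paper. References are to the arXiv version.
\begin{enumerate}[(i)]
\item The asymptotic conditions hold uniformly for large $r\approx v-u$, as in \cite[Sections~1.3 and~2]{VdM}. We have corrected the sign of $\rd_vr$ in \eqref{H0} and the direction of the ingoing half of the $V$-shaped leaves.
\item The bound on $\rd_vw_1$ is missing from the displayed hypotheses of \cite{VdM}. It is required in \cite[Sections~1.3 and~2]{VdM}, in the stronger form $r^2|\rd_vw_1|\ls1$.
\item The integrated local decay hypothesis of \cite{VdM} has a weight $(1+r)^{-\sigma}$. We keep only its restriction to $\{\rho\leq R\}$, where $r$ is bounded. It is displayed there without the angular derivative, but is applied to all first derivatives in \cite[Lemma~3.3]{VdM}, and we have included this term in $A$. Lemma~\ref{lem.angular} shows that the displayed form implies \eqref{ILED} when the coefficients are regular in the interior.
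\item Finiteness of the initial energy of $\phi$ and $\snabla\phi$ is tacit in \cite{VdM}; see the proof of Corollary~3.14 there.
\end{enumerate}
With this reading, our hypotheses follow from those of \cite{VdM}. In particular the two black box estimates are assumed there for all solutions with admissible data, which include those with compact support on $C_{u_0}$. We need no bound on $\rd_u\rd_v^2r$, less decay of the $v$-derivatives of the first-order coefficients, and one angular derivative fewer in the weighted norms of the data.

The Minkowski, Schwarzschild and Reissner--Nordstr\"om metrics satisfy \eqref{H0}. The potential $w_0=\sin(u+\log r)$ satisfies \eqref{H1}. It is excluded from the interior estimate of \cite{VdM}, but is allowed in \eqref{point.est}.

\subsection{Previous works and sharpness of the decay}

The closest work is \cite{VdM}, which builds on \cite{VdM22} and contains the only earlier proof of the theorem known to us. We keep two of its ideas. The first is to pay for weights $p>2$ with a small power of time. Our factor $U^{-\delta}$ is an integrating factor version of this, in the manner of Alinhac's ghost weight \cite{Ali}; see \cite{MR} for ghost weights in $r^p$ estimates. The second is to control the ingoing derivative by a Hardy inequality that uses the equation, as in the second half of Proposition~\ref{prop.low}.

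The separate treatment of the spherical mean, and the commutation with $r^2\rd_v$ for the other modes, are due to Angelopoulos, Aretakis and Gajic \cite{AAG}; see also \cite{Mos}. Improving local decay by linearity and finite speed of propagation goes back to Morawetz \cite{Mor}. The M\"obius maps are isometries of $AdS_2$. Gajic and Van de Moortel \cite{GV} used this symmetry to bring timelike infinity to a finite location, for exactly scale-invariant equations on Minkowski space. What we add is the use of a family of such maps for equations that have no such symmetry. Another route from local energy decay to interior decay, based on vector field commutation, is taken in \cite{MTT}. No result of these papers is used below.

For the exact potential $\ep r^{-2}$ on Minkowski space, $r\phi$ generically behaves like $(r/uv)^{(1+\sqrt{1+4\ep})/2}$, see \cite{GV}. Thus \eqref{point.est} is sharp up to the loss $\eta$. Precise tails on stationary curved backgrounds are obtained in \cite{Gaj,Hin}, and for charged fields in \cite{Gaj26}.

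\section{Preliminary}

From now on $\delta=\eta/6$, and the subscripts $u,v,U,V$ on functions denote partial derivatives. We work with $\psi=\rho\phi$ rather than $r\phi$, which avoids third derivatives of $r$. Equation \eqref{wave} reads
\begin{equation}\label{wave2}
\rd_u(r^2\phi_v)+\rd_v(r^2\phi_u)=\tfrac12\Omega^2\big(\sDelta\phi-P_0\phi-P_1\phi_u-P_2r\phi_v\big).
\end{equation}
Put $\nu=\rho/r$. Then \eqref{wave2} becomes $\rho^2\psi_{uv}=H\sDelta\psi+a\psi+b\psi_u+c\rho\psi_v$, where
\[
H=\tfrac14\Omega^2\nu^2,\qquad b=\rho(1-\nu r_v)-HP_1,\qquad c=-1-\nu r_u-\frac{HP_2}{\nu},\qquad a=\frac b\rho-c-HP_0 .
\]
Integrating $r_v=1+O(\rho^{-1})$ from a curve of constant $\rho$ gives $r=\rho+O(\log\rho)$. Hence, by \eqref{H0},
\begin{equation}\label{nu}
|\nu-1|+\rho|\nu_v|+\rho^2|\nu_{vv}|=O(\rho^{-1}\log\rho).
\end{equation}
It follows that $H-1$, $a$, $c$ and their $\rho\rd_v$-derivatives are $O(|\ep|)+o(1)$, while $b$ and $\rho b_v$ are $O(\log\rho)$. We fix $c_0$ small and then $R$ large, with $R-1\geq\max(\delta^{-4},v_0-u_0)$, so that for $\rho\geq R-1$ we have $\frac12\leq\nu\leq2$ and
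\begin{equation}\label{small}
|H-1|+|a|+|c|+\rho\big(|H_v|+|a_v|+|c_v|\big)\leq\delta^2,\qquad |b|+\rho|b_v|\leq\delta^2\rho^{\delta/4}.
\end{equation}

Expand $\phi$ in a real orthonormal basis of spherical harmonics. Each term solves \eqref{wave}. \emph{Except when we sum over modes, $\phi(u,v)$ and $\psi(u,v)$ denote the coefficients of one harmonic}, with eigenvalue $\lambda\in\{0,2,6,\dots\}$. Thus
\begin{equation}\label{mode}
\rho^2\psi_{uv}-c\rho\psi_v+\lambda H\psi=F,\qquad F:=a\psi+b\psi_u .
\end{equation}
Set $\Lambda=1+\lambda$ and
\[
\fe=\Lambda\phi^2+r^2\phi_u^2+r^2\phi_v^2,\qquad A(s)=\int_{\Cb_s}\fe\,du,\qquad \Eb(s)=\int_{\Cb_s}(r^2\phi_u^2+\lambda\phi^2)\,du\leq A(s).
\]
Let $\mathcal T$ be the compact triangle $\{u\geq u_0,\ u+R-1\leq v\leq u_0+R\}$. We measure the initial size of the mode by
\[
I=E[\phi](u_0)+\iint_{\mathcal T}\fe\,du\,dv+\int_{u_0+R-1}^\infty\Big[\rho^2\psi_v^2+\frac{\Lambda\psi^2}{\rho^2}+\frac{\rho^{3-\delta}\psi_v^2+\rho^{5-\delta}\psi_{vv}^2}{\Lambda}\Big](u_0,v)\,dv .
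\]
By \eqref{data} and Cauchy--Schwarz, the full field $r\phi$ is bounded in $H^1(\Sph)$ along $C_{u_0}$. Since $\psi=\nu\cdot r\phi$, it follows from \eqref{data}, \eqref{nu} and smoothness on compact sets that
\begin{equation}\label{sum}
\sum_{\text{modes}}\Lambda I<\infty .
\end{equation}

The next lemma concerns only point (iii) of Section~\ref{sec.assumptions}, and is not part of the proof of Theorem~\ref{main}.

\begin{lemma}\label{lem.angular}
Suppose that $r$, $\Omega^{\pm2}$, $P_0$, $P_1/r$ and $P_2$ are bounded on $\{\rho\leq R+1\}$. If a solution $\varphi$ satisfies \eqref{bdd} and
\[
\int_{\{u\geq s,\ \rho\leq R+1\}}\big(\varphi^2+r^2\varphi_u^2+r^2\varphi_v^2\big)\,du\,dv\,d\omega\ls E[\varphi](s)\qquad\text{for all }s\geq u_0,
\]
then it satisfies \eqref{ILED}.
\end{lemma}

\begin{proof}
Let $0\leq\zeta(u,v)\leq1$ have compact support in $\{\rho\leq R+1,\ v\geq s+R+1\}$ and first derivatives bounded by an absolute constant. Multiply \eqref{wave2} by $\zeta\varphi$ and integrate by parts; a center contributes nothing, since $r=0$ there. This bounds $\int\zeta|\snabla\varphi|^2$ by a multiple of the integral in the statement. Let $\zeta$ increase to $1$ on $\{\rho\leq R,\ v\geq s+R+2\}$. The remaining cones $\Cb_{s'}$, $s\leq s'\leq s+2$, contribute at most $2DE[\varphi](s)$ to the angular term.
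\end{proof}

\section{Boundedness of the weighted energy and energy decay}

\subsection{A localized form of the black box}

\begin{lemma}\label{lem.local}
There is a constant $\Gamma_1$, depending only on $\Gamma_0$, such that for all $s\geq u_0$ and $K\geq R$
\begin{equation}\label{local}
\int_s^{s+K}A(s')\,ds'\leq\Gamma_1\Big(\Eb(s)+\int_{C_s\cap\{\rho\leq3K\}}\big(\psi_v^2+\Lambda\rho^{-2}\psi^2\big)\,dv\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth $\chi$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. The energy of $\chi(\rho/K)\phi$ on $\Cb_s\cup C_s$ is at most an absolute constant times the bracket in \eqref{local}. The left side involves only $\{v\leq s+2K\}$, which this cutoff does not influence. So we want to apply \eqref{ILED} to the solution with the truncated data. As \eqref{ILED} is assumed only for solutions with compact support on $C_{u_0}$, we approximate by those.

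On the strip $\{u_0\leq u\leq s,\ v\geq s+K\}$, let $\tilde\psi$ solve \eqref{mode} with $\tilde\psi=\psi$ on $\{v=s+K\}$ and $\tilde\psi=\chi(\rho/K)\psi$ on $\{u=s\}$. This is a linear Goursat problem in two variables. We have $\tilde\psi=\psi$ for $v\leq s+2K$, and we extend $\tilde\psi$ by $\psi$ to smaller $v$. For large $j$, let $\phi^j=\psi^j/\rho$ be the solution with the ingoing data of $\phi$ and with $\psi^j=\chi(v/j)\tilde\psi$ on $\{u=u_0\}$. By uniqueness, $\phi^j=\phi$ for $v\leq s+2K$, and $\psi^j=\tilde\psi$ in the strip for $v\leq2j$. Applying \eqref{ILED} to $\phi^j$, we see that it suffices to show that its energy on $C_s\cap\{v\geq2j\}$ tends to zero.

In the rest of this proof, constants may depend on everything except $j$. Let $\xi$ solve \eqref{mode} on the strip. Put $y(v)=\max_u(|\xi|+|\xi_u|)$, and let $\beta(v)$ be the value of $|\xi_v|$ on one of the edges $u=u_0$, $u=s$. By \eqref{small}, $|\xi_{uv}|\ls|\xi_v|+v^{-3/2}y$. Gr\"onwall's lemma, first in $u$ and then in $v$, gives
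\[
|\xi_v|\ls\beta+v^{-3/2}y,\qquad y\ls y(s+K)+\|\beta\|_{L^1}.
\]
For $\xi=\tilde\psi$ and the edge $u=s$, this gives $|\tilde\psi|+v^{3/2}|\tilde\psi_v|\ls1$. For $\xi=\psi^j$ and the edge $u=u_0$, we then have $\beta\ls v^{-3/2}+j^{-1}\mathbf 1_{[2j,3j]}$, so that $|\psi^j|+v|\psi^j_v|\ls1$. The energy in question is therefore $O(1/j)$.
\end{proof}

\subsection{Sending an ingoing cone to infinity}

Let $K\geq R$ be a constant, to be fixed in Proposition~\ref{prop.main}. Adding the same constant to $u$ and $v$ changes neither the hypotheses, nor $\Gamma_1$, nor the decay rates to be proved. \emph{We may therefore assume $u_0=K$.} Take any $u_1\geq u_0$ and $\tau\geq u_1+6K$. On the region $\{u_0\leq u\leq u_1,\ \rho\geq R-1,\ v<\tau\}$ define
\[
U=\frac{\tau u}{\tau-u},\qquad V=\frac{\tau v}{\tau-v},\qquad S=V-U,\qquad\kappa=\frac{dU}{du}=\frac{U^2}{u^2},\qquad\theta=\frac{\tau-v}{\tau-u}.
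\]
Direct computation gives
\begin{equation}\label{rules}
S=\frac{\kappa\rho}{\theta}\geq\rho,\qquad S\rd_V=\theta\rho\,\rd_v,\qquad S\rd_U=\frac\rho\theta\,\rd_u,\qquad\frac UV\leq\frac{Uv}{Vu}=\theta\leq1,\qquad\rd_u\log U=\frac1u+\frac1{\tau-u}\leq\frac2K .
\end{equation}
In particular $S^2\rd_U\rd_V=\rho^2\rd_u\rd_v$, and \eqref{small} remains true with $S\rd_V$ in place of $\rho\rd_v$. Equation \eqref{mode} becomes
\begin{equation}\label{eqU}
S^2(\psi_{UV}-k\psi_V)+\lambda H\psi=F,\qquad k=\frac{c}{\theta S}=\frac c{\kappa\rho},
\end{equation}
where, by \eqref{rules},
\begin{equation}\label{k}
|k|\leq\delta^2\Big(\frac1S+\frac1U\Big),\qquad S^2k_V=\rho c_v-c .
\end{equation}
We keep the original derivative $\psi_u=\kappa\psi_U$ in $F$. It satisfies
\begin{equation}\label{equ}
\rd_V\psi_u=\frac c\rho\psi_V+\frac\theta{\rho S}(F-\lambda H\psi).
\end{equation}

Put $h=(UV)^{1-\delta}$ and $\mu=\lambda+\delta^{3/2}$. The two densities to be estimated are
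\begin{equation}\label{densities}
\fn=h\Big(\psi_V^2+\delta\,\frac{\mu\psi^2+\rho^{\delta/2}\psi_u^2}{S^2}\Big),\qquad\fm=U^{-\delta}S^{2-\delta}\psi_V^2 .
\end{equation}
The shift from $\lambda$ to $\mu$ takes the place of Hardy's inequality when $\lambda=0$. Equations \eqref{eqU} and \eqref{equ} also hold with $(\lambda,F)$ replaced by $(\mu,\tilde F)$, where $\tilde F=F+\delta^{3/2}H\psi$. By \eqref{small} and $\delta\mu\geq\delta^{5/2}$,
\begin{equation}\label{F}
hS^{-2}F^2\leq C\delta^{3/2}\fn,\qquad hS^{-2}\tilde F^2\leq C\delta^{1/2}\fn .
\end{equation}
Here and in the next two subsections $C$ denotes an absolute constant, and $\delta$ is smaller than an absolute constant. This determines $\eta_0$.

\subsection{The lower-weighted estimate}

\begin{prop}\label{prop.low}
Let $z=\rho^{\delta/2}h/S$ and
\[
J_1=hS\psi_V^2+\mu\frac{z\theta^2}{\rho^2}\psi^2,\qquad\Jb_1=\mu\frac{hH}S\psi^2+\frac zH\psi_u^2 .
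\]
Then $\rd_UJ_1+\rd_V\Jb_1+\frac15\fn\leq5\fm$.
\end{prop}

\begin{proof}
Multiply \eqref{eqU}, written with $(\mu,\tilde F)$, by $2h\psi_V/S$:
\begin{equation}\label{id1}
\rd_U(hS\psi_V^2)+\rd_V\Big(\mu\frac{hH}S\psi^2\Big)+h\Big[1-(1-\delta)\frac SU-2kS\Big]\psi_V^2+\mu\frac{hH}{S^2}\Big[1-(1-\delta)\frac SV-\frac{SH_V}H\Big]\psi^2=\frac{2h}S\tilde F\psi_V .
\end{equation}
The right side is at most $C\delta^{1/4}\fn$, by \eqref{F}. Since $S\leq V$, the coefficient of $\psi^2$ is at least $\delta\mu h/(2S^2)$. By \eqref{k}, the first bracket is at least $\frac34-S/U$, which is at least $\frac12$ if $S\leq U/4$. If $S\geq U/4$, then $V\leq5S$, so $hS/U\leq5U^{-\delta}S^{2-\delta}$. In both cases the third term of \eqref{id1} is at least $\frac12h\psi_V^2-5\fm$.

Next multiply \eqref{equ}, written with $(\mu,\tilde F)$, by $2z\psi_u/H$. Using $\psi_u=\theta S\psi_U/\rho$, we get
\begin{equation}\label{id2}
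\begin{split}
\rd_V\Big(\frac zH\psi_u^2\Big)+\rd_U\Big(\mu\frac{z\theta^2}{\rho^2}\psi^2\Big)&+\frac z{HS}\Big[1-(1-\delta)\frac SV-\frac{\delta\theta}2+\frac{SH_V}H\Big]\psi_u^2\\
&=\mu\,\rd_U\Big(\frac{z\theta^2}{\rho^2}\Big)\psi^2+\frac{2z}{H\rho}\psi_u\Big(c\psi_V+\frac{\theta\tilde F}S\Big).
\end{split}
\end{equation}
The last term on the left is at least $\delta z\psi_u^2/(4S)$. By \eqref{rules}, the $u$-derivatives of $\log\rho$, $\log\theta$, $\log S$ and $\log U$ are bounded by $1$ in absolute value. Hence $|\rd_U(z\theta^2/\rho^2)|\leq Cz/(\rho S)$. Moreover $z/\rho\leq\delta^2h/S$, because $\rho\geq\delta^{-4}$. So the right side of \eqref{id2} is at most $C\delta\fn$.

Adding \eqref{id1} and \eqref{id2} gives $\rd_UJ_1+\rd_V\Jb_1+\frac14\fn\leq5\fm+C\delta^{1/4}\fn$, and the claim follows.
\end{proof}

\subsection{The higher-weighted estimate}

Let $\Psi=S^2\psi_V$ and $f=U^{-\delta}S^{1-\delta}$, so that $\fm=f\Psi^2/S^3$.

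\begin{prop}\label{prop.high}
Define
\[
J_2=\frac{f\Psi^2}{S^2},\quad\Jb_2=0\quad\text{if }\lambda=0;\qquad J_2=\frac{f\Psi_V^2}{\lambda-1},\quad\Jb_2=\frac{(\lambda-2)H+2}{\lambda-1}\,S\fm\quad\text{if }\lambda\geq2 .
\]
Then $\rd_UJ_2+\rd_V\Jb_2+\fm\leq C\delta^{1/2}\fn$.
\end{prop}

\begin{proof}
By \eqref{k}, $f_U+2kf\leq-\delta f/(2U)$. For any functions $X$ and $Z$ we have $2fXZ\leq\frac{\delta f}{2U}X^2+\frac2\delta hZ^2$, since $Uf\leq h$. Therefore
\begin{equation}\label{transport}
\rd_U(fX^2)\leq2fX(X_U-kX-Z)+\frac2\delta hZ^2 .
\end{equation}
In terms of $\Psi$, equation \eqref{eqU} is
\begin{equation}\label{eqPsi}
\Psi_U-k\Psi+\frac2S\Psi=F-\lambda H\psi .
\end{equation}

If $\lambda=0$, take $X=\Psi/S$ and $Z=F/S$. Then $X_U-kX-Z=-X/S$, so \eqref{transport} and \eqref{F} give $\rd_UJ_2+2\fm\leq C\delta^{1/2}\fn$.

If $\lambda\geq2$, take $X=\Psi_V$. Differentiating \eqref{eqPsi} in $V$ gives
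\[
X_U-kX-Z=-\frac2S\Psi_V-(\lambda-2)\frac H{S^2}\Psi,
\]
with
\[
Z=\big(S^2k_V+2-2H+a\big)\psi_V+(a_V-\lambda H_V)\psi+b_V\psi_u+b\,\rd_V\psi_u .
\]
We use \eqref{equ} and $|b|/\rho\leq\delta^2$ for the last term, and \eqref{small} and \eqref{k} for the others. This yields
\[
|Z|\leq C\delta^2\Big(|\psi_V|+\frac{\lambda|\psi|+\rho^{\delta/4}|\psi_u|}S\Big),\qquad\text{hence}\qquad hZ^2\leq C\delta^3\lambda\fn .
\]
Now \eqref{transport} reads
\begin{equation}\label{commuted}
\rd_U(f\Psi_V^2)+\frac{4f}S\Psi_V^2+(\lambda-2)\frac{fH}{S^2}\rd_V(\Psi^2)\leq C\delta^2\lambda\fn .
\end{equation}
The second and third terms are bounded below by means of
\begin{align*}
\frac{4f}S\Psi_V^2&=\rd_V(2S\fm)+(1+2\delta)\fm+\frac fS\Big(2\Psi_V-\frac\Psi S\Big)^2\geq\rd_V(2S\fm)+\fm,\\
\frac{fH}{S^2}\rd_V(\Psi^2)&=\rd_V(HS\fm)+\big[(1+\delta)H-SH_V\big]\fm\geq\rd_V(HS\fm)+\fm .
\end{align*}
Insert these in \eqref{commuted} and divide by $\lambda-1\geq\lambda/2$.
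\end{proof}

\subsection{Closing the estimates}

Let $J=J_1+5J_2$ and $\Jb=\Jb_1+5\Jb_2$. Both are nonnegative, and for small $\delta$ the last two propositions give
\begin{equation}\label{master}
\rd_UJ+\rd_V\Jb+\tfrac1{10}\fn\leq0 .
\end{equation}
We integrate this inequality and return to the original coordinates. Write $\varpi(u)=U^{2-2\delta}$ and
\begin{gather*}
\mathcal F=\int_{u_1+R}^\tau h\theta\big(\rho\psi_v^2+\Lambda\rho^{-3}\psi^2\big)(u_1,v)\,dv,\qquad\mathcal A=\int_{u_0}^{u_1}\varpi(s)A(s)\,ds,\\
\mathcal B=\int_{u_0}^{u_1}\int_{u+R}^\tau\varpi\,\theta^2\big(\psi_v^2+\Lambda\rho^{-2}\psi^2\big)\,dv\,du .
\end{gather*}
By \eqref{rules}, $\varpi$ varies by a factor of at most $e^4$ on subintervals of $[u_0,u_1]$ of length at most $K$. Below, $\Gamma(K)$ denotes constants that depend only on $\delta$, $R$, $\Gamma_0$ and $K$. In particular they do not depend on $\tau$, $u_1$ or the mode.

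\begin{cor}\label{cor.far}
There is a constant $\Gamma_2$, depending only on $\delta$ and $R$, such that
\[
\mathcal F+\mathcal B\leq\Gamma_2\mathcal A+\Gamma(K)I .
\]
\end{cor}

\begin{proof}
Let $R'\in[R-1,R]$. Integrate \eqref{master} with respect to $dU\,dV$ over $\{u_0\leq u\leq u_1,\ u+R'\leq v\leq v_1\}$, and let $v_1\uparrow\tau$. The flux of $\Jb$ through $\{v=v_1\}$ and the flux of $J$ through $\{\rho=R'\}$ have a good sign. Dropping them leaves
\begin{equation}\label{integrated}
\int_{u=u_1}J\,dV+\frac1{10}\iint\fn\,dU\,dV\leq\int_{\rho=R'}\Jb\,dU+\int_{u=u_0}J\,dV .
\end{equation}

\emph{The left side.} By \eqref{rules}, $dV=S\,dv/(\theta\rho)$ and $dU=S\theta\,du/\rho$. Thus
\begin{equation}\label{convert}
J_1\,dV=h\theta\big(\rho\psi_v^2+\mu\rho^{\delta/2-3}\psi^2\big)\,dv,\qquad\fn\,dU\,dV\geq h\big(\theta^2\psi_v^2+\delta\mu\rho^{-2}\psi^2\big)\,du\,dv .
\end{equation}
Since $h\geq\varpi$ and $\mu\geq\delta^{3/2}\Lambda$, the left side of \eqref{integrated} is at least $\frac1{10}\delta^{5/2}(\mathcal F+\mathcal B)$.

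\emph{The boundary term.} On $\{\rho=R'\}$ we have $\theta\geq\frac12$ and $v\leq2u$, so $S\leq V\leq4U$. Also $S\Jb_2\leq2S^2\fm\leq2U^{-\delta}S^{2-\delta}\rho^2\psi_v^2$. Hence $\Jb\,dU$ is bounded by $\varpi\fe\,du$ times a constant depending only on $R$. We average over $R'\in[R-1,R]$. The point $(u,u+R')$ lies either in $\mathcal T$, or on a cone $\Cb_s$ with $s\geq u_0$ and $u-1\leq s\leq u$. So the average is at most $\Gamma(K)I$ plus a multiple of $\mathcal A$ that depends only on $R$.

\emph{The initial term.} On $\{u=u_0\}$ we have $K\leq U\leq2K$ and $1\leq\kappa\leq4$. Therefore $h\theta\leq\Gamma(K)S^{1-\delta}\theta\leq\Gamma(K)\rho^{1-\delta}$, and \eqref{convert} gives $\int J_1\,dV\leq\Gamma(K)I$. Next, $\Psi=\kappa\rho^2\psi_v$, so
\[
\int S^{1-\delta}\Psi_V^2\,dV=\int S^{-\delta}\theta\rho\,\Psi_v^2\,dv\leq16\int\rho^{1-\delta}|\rd_v(\rho^2\psi_v)|^2\,dv\leq\Gamma(K)\Lambda I .
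\]
This bounds $\int J_2\,dV$ by $\Gamma(K)I$ when $\lambda\geq2$. When $\lambda=0$, we also use Hardy's inequality
\[
\int S^{-1-\delta}\Psi^2\,dV\leq\frac2\delta\Psi^2\big|_{\rho=R'}+\frac4{\delta^2}\int S^{1-\delta}\Psi_V^2\,dV,
\]
which follows by integrating $\rd_V(S^{-\delta}\Psi^2)$. Here $\Psi^2|_{\rho=R'}\leq\Gamma(K)I$, by the Sobolev inequality on an interval of length one.
\end{proof}

\begin{prop}\label{prop.main}
There is a choice of $K$, depending only on $\delta$, $R$ and $\Gamma_0$, such that for all $u_1\geq u_0$ and $\tau\geq u_1+6K$
\begin{equation}\label{main.est}
\mathcal F+\mathcal A+\mathcal B\leq\Gamma(K)I .
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{lem.local} with $s=u_0$ shows that $[u_0,u_0+K]$ contributes at most $\Gamma(K)I$ to $\mathcal A$. Applied with a longer interval, it also shows that $\mathcal A<\infty$.

Now multiply \eqref{local} by $\varpi(s)$ and integrate over $s\in[u_0,u_1]$. By Fubini's theorem, the left side is at least $e^{-4}K$ times the remaining part of $\mathcal A$. The right side is at most $\Gamma_1(\mathcal A+4\mathcal B)$, because $\theta\geq\frac12$ where $\rho\leq3K$. Together with Corollary~\ref{cor.far}, this gives
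\[
\mathcal A\leq\frac{e^4\Gamma_1}K(\mathcal A+4\mathcal B)+\Gamma(K)I\leq\frac{e^4\Gamma_1(1+4\Gamma_2)}K\,\mathcal A+\Gamma(K)I .
\]
Neither $\Gamma_1$ nor $\Gamma_2$ depends on $K$, so we may take $K=\max\{R,\,2e^4\Gamma_1(1+4\Gamma_2)\}$. Then $\mathcal A\leq\Gamma(K)I$, and Corollary~\ref{cor.far} bounds $\mathcal F+\mathcal B$.
\end{proof}

From now on $K$ is fixed. Implicit constants may depend on it, but not on the mode.

\subsection{The energy decay statement of Theorem~\ref{main}}

Let $\tau\to\infty$ in \eqref{main.est} with $u_1$ fixed, so that $U\to u$ and $\theta\to1$. On $C_s$ we have $r^2\phi_v^2+\lambda\phi^2\ls\psi_v^2+\Lambda\rho^{-2}\psi^2$, and $\Eb\leq A$. By Fatou's lemma,
\[
\int_{u_0}^{u_1}s^{2-2\delta}E[\phi](s)\,ds\ls I .
\]
Sum over the modes, using \eqref{sum}. For the full solution and $u_1\geq2u_0$, \eqref{bdd} then gives
\[
u_1^{3-2\delta}E[\phi](u_1)\ls\int_{u_1/2}^{u_1}s^{2-2\delta}E[\phi](s)\,ds\ls1 .
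\]
For $u_1\leq2u_0$ we use \eqref{bdd} alone. This proves \eqref{energy.est}.

\section{Point-wise decay}

\subsection{A one-dimensional inequality}

The sum \eqref{sum} allows for one angular derivative, and the Sobolev embedding on $\Sph$ needs slightly more. The following lemma supplies the difference.

\begin{lemma}\label{lem.1d}
Let $L\geq R+1$, $\Lambda\geq1$ and $\xi\in C^1([R,L])$. Then, with a constant depending only on $\delta$ and $R$,
\[
\max\xi^2\ls\Lambda^{-\delta/4}\int_R^L\big(x^{1+\delta}|\xi'|^2+\Lambda x^{-3}\xi^2\big)\,dx .
\]
\end{lemma}

\begin{proof}
Call the maximum $M$ and the integral $N$. Splitting at $x=\Lambda^{1/4}$ gives
\[
\int_R^Lx^{-1-\delta}\xi^2\,dx\leq\Lambda^{-1/2}N+\delta^{-1}\Lambda^{-\delta/4}M .
\]
By Cauchy--Schwarz,
\[
M\leq\int_R^{R+1}\xi^2\,dx+2\int_R^L|\xi\xi'|\,dx\ls\Lambda^{-1/4}N+\big(\Lambda^{-\delta/4}NM\big)^{1/2},
\]
and Young's inequality concludes the proof.
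\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

Fix a point $(u_1,v_1)$ with $\rho_1=v_1-u_1\geq R$, and choose $\tau=u_1+2\rho_1+6K$. On the cone $C_{u_1}$,
\[
U=\frac{\tau u_1}{2\rho_1+6K}\gtrsim\frac{u_1v_1}{\rho_1},\qquad h=U^{2-2\delta}\Big(\frac VU\Big)^{1-\delta}\geq U^{2-2\delta}\Big(\frac VU\Big)^{\delta}\geq U^{2-3\delta}\rho^\delta,
\]
and $\theta\geq\frac12$ for $\rho\leq\rho_1+1$. The bound on $\mathcal F$ in \eqref{main.est} therefore gives
\[
\int_{C_{u_1}\cap\{\rho\leq\rho_1+1\}}\big(\rho^{1+\delta}\psi_v^2+\Lambda\rho^{-3}\psi^2\big)\,dv\ls\Big(\frac{\rho_1}{u_1v_1}\Big)^{2-3\delta}I .
\]
Apply Lemma~\ref{lem.1d}, multiply by $\Lambda^{1+\delta/4}$ and sum over the modes using \eqref{sum}. For the full solution we obtain
\begin{equation}\label{sobolev}
\|\psi(u_1,v_1,\cdot)\|^2_{H^{1+\delta/4}(\Sph)}\ls\Big(\frac{\rho_1}{u_1v_1}\Big)^{2-3\delta}.
\end{equation}
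The space $H^{1+\delta/4}(\Sph)$ embeds compactly in $C^0(\Sph)$. Since $r\approx\rho$ and $3\delta/2=\eta/4$, this proves \eqref{point.est}.

Letting $v_1\to\infty$ in the integral bound above shows that $\int_{C_{u_1}}\rho^{1+\delta}\psi_v^2\,dv<\infty$ for each mode. So each mode of $\psi(u_1,v,\cdot)$ converges as $v\to\infty$. By \eqref{sobolev} and compactness, $\psi(u_1,v,\cdot)$ converges uniformly on $\Sph$. The same is true of $r\phi=\psi/\nu$, by \eqref{nu}. Thus $\psi_{\mathcal I}$ exists.

Finally, the first estimate in \eqref{point.est2} follows from \eqref{point.est} and $r\ls v$. For the second, \eqref{point.est} gives $|\phi|\ls(uv)^{-1+\eta/4}\leq u^{-2+\eta/2}$. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
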